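\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\id}{{1\!\!1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rE}{\mathtt{E}}
\newcommand{\rG}{\mathtt{G}}
\newcommand{\rH}{\mathtt{H}}
\newcommand{\rL}{\mathtt{L}}
\newcommand{\rI}{\mathtt{I}}
\newcommand{\rO}{\mathtt{O}}
\newcommand{\rC}{\mathtt{C}}
\newcommand{\Un}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
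\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\LARGE\sc Hyperbolic Weyl groups as modular groups:\\[3mm] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
Feingold, Kleinschmidt and Nicolai described the even Weyl groups of the
twelve over-extended hyperbolic Kac--Moody algebras of ranks 3, 4, 6 and 10 as
modular groups over integers in $\R,\CC,\HH,\OO$, or as finite extensions of
such groups. We derive all twelve cases from one reduction of null vectors,
carried out in a lattice built from the long roots. In the associative cases
this reduces the theorem to counting diagonal matrices, and no generating set
of a modular group has to be known. The group originally given for $C_4^{++}$
turns out to be incorrect, and we determine the correct one.
\end{abstract}

\section{Introduction}

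Feingold and Frenkel \cite{FF} wrote the roots of the hyperbolic Kac--Moody
algebra $A_1^{++}$ as symmetric $(2\times2)$ matrices and found that the even
part of its Weyl group is $PSL_2(\Z)$. Feingold, Kleinschmidt and Nicolai
\cite{FKN} passed to Hermitian matrices over $\K=\R,\CC,\HH,\OO$. They
obtained a similar description of the even Weyl group $W^+(\g^{++})$ for every
simple Lie algebra $\g$ of rank $1$, $2$, $4$ or $8$ whose over-extension
$\g^{++}$ is hyperbolic.

The present paper gives a short proof of their theorem, which is stated in
table~\ref{main}. The letters $\rE,\rG,\rL,\rH,\rI,\rO$ stand for the
Eisenstein, Gaussian, Lipschitz, Hurwitz, icosian and octavian integers. The
prefix $P$ indicates a quotient by $\{\pm\id\}$, and $\rtimes\,2$ a split
extension by a group of order two.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
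\hline
$\K$ & $\g$ & Long roots of $\g$ & $W^+(\g^{++})$\\
\hline
$\R$ & $A_1$ & $A_1$ & $PSL_2(\Z)$\\
$\CC$ & $A_2$ & $A_2$ & $PSL_2(\rE)$\\
$\CC$ & $C_2$ & $A_1^2$ & $PSL_2(\rG)\rtimes2$\\
$\CC$ & $G_2$ & $A_2$ & $PSL_2(\rE)\rtimes2$\\
$\HH$ & $A_4$ & $A_4$ & $PSL_2^{(0)}(\rI)$\\
$\HH$ & $B_4$ & $D_4$ & $PSL_2^{(0)}(\rH)\rtimes2$\\
$\HH$ & $C_4$ & $A_1^4$ & $PSL_2(\rL)\rtimes\Sym_3$\\
$\HH$ & $D_4$ & $D_4$ & $PSL_2^{(0)}(\rH)$\\
$\HH$ & $F_4$ & $D_4$ & $PSL_2(\rH)\rtimes2$\\
$\OO$ & $D_8$ & $D_8$ & $PSL_2^{(0)}(\rO)$\\
$\OO$ & $B_8$ & $D_8$ & $PSL_2^{(0)}(\rO)\rtimes2$\\
$\OO$ & $E_8$ & $E_8$ & $PSL_2(\rO)$\\
\hline
\end{tabular}
\caption{\label{main}\em The even Weyl groups. The last column is defined and
established in Sections \ref{comsec}--\ref{octsec}.}
\end{table}

One row differs from \cite{FKN}.\footnote{We refer to the arXiv version that
already contains the index $527$ for $D_8^{++}$. We have not seen the printed
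corrigendum.} There $W^+(C_4^{++})$ is said to contain a conjugate of
$PSL_2^{(0)}(\rH)$ with index two. This is false, because $PSL_2^{(0)}(\rH)$
has elements of order five and $W(C_4^{++})$ has none. The other eleven rows
are proved as stated. The two octonionic modular groups are specified in
\cite{FKN} only by generators. We also characterize them without generators,
and we prove that the smaller has index $527$ in the larger, a known value
\cite{JKRT} which \cite{FKN} quotes.

In the associative cases the difficulty is to show that every matrix of the
modular group comes from the Weyl group. In \cite{FKN} this is done by finding
generators of the modular group and writing them as words in the Weyl
generators. The generators come from a Euclidean algorithm for $\rE$, from the
literature on the Picard group for $\rG$, and from a theorem of Krieg followed
by a rewriting process for $\rH$. For $\rI$ the argument is only indicated.
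Explicit generators also underlie the earlier work of Johnson and Weiss
\cite{JW1,JW2}, who related the modular groups over $\rG,\rE,\rL,\rH$ to
Coxeter groups. To our knowledge the link between $\rL$ and the Coxeter group
of $C_4^{++}$ is theirs. The cases $D_4$ and $E_8$ were developed further in
\cite{KNP}. Feingold and Valli\`eres \cite{FV} gave a uniform description by
Vahlen groups. It uses Clifford algebras and Kac's description of the
automorphisms of a hyperbolic root lattice \cite[Cor.~5.10]{Kac}, and it is
restricted to symmetric Cartan matrices.

Our proof replaces all of these steps by Theorem~\ref{reduce}, whose proof
takes a dozen lines. It says that every symmetry of a certain Lorentzian
lattice is an even Weyl transformation times a symmetry of a Euclidean lattice.
A candidate matrix group is therefore correct as soon as it has the right
number of diagonal elements. The device of lowering the height of a null vector
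by means of a covering radius is not new: see Conway \cite{Con} and Allcock
\cite{All}. What we add is its use on the \emph{long} root lattice, which treats
both root lengths at once, a form of the covering estimate that includes the
borderline cases $C_4,B_8,D_8$, and the counting criterion. The normalization
$\theta=1$ used below is taken from \cite{KNP}. The proof of
table~\ref{main} quotes only textbook facts on finite root systems, their
lattices and the rings above \cite{Bou,CSl,CSm}, stated where they are used.

Section~\ref{latsec} introduces the lattices and Section~\ref{weylsec} contains
the general argument. Sections~\ref{comsec}, \ref{quatsec} and \ref{octsec}
apply it to the commutative, quaternionic and octonionic cases.
Appendix~\ref{c4app} examines the original statement for $C_4^{++}$.

\section{Division algebras and long root lattices}\label{latsec}

\subsection{Euclidean lattices}

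Let $\ell=\dim_\R\K$, $N(a)=a\bar a$ and $(a,b)=a\bar b+b\bar a$, so that
$(a,a)=2N(a)$. For $\g$ in table~\ref{main} we place the root system $\Delta$
in $\K$ with the long roots of norm $N=1$. In the simply laced cases all roots
count as long. Two such placements differ by an isometry of $\K$, so we may
choose whichever is convenient. The \emph{direction} of a root $a$ is
$a/\sqrt{N(a)}$.

Let $M$ be the lattice spanned by the long roots and $\Aut(M)$ its group of
linear isometries. Both $N$ and $(\,,\,)$ take integer values on $M$.

\begin{lemma}\label{cover}
If $u\in\K$ satisfies $N(u-b)\ge1$ for all $b\in M$, then $N(u)\in\Z$ and
$(u,M)\subset\Z$.
\end{lemma}

\begin{proof}
Hypothesis and conclusion are both invariant under $\Aut(M)$ and under
translations by $M$. If the long roots have type $A_1^\ell$, then $M=\Z^\ell$
with $N(u)=\sum u_i^2$ and $\ell\le4$. We may assume $|u_i|\le\frac12$. Then
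$N(u)\ge1$ forces $\ell=4$ and all $u_i=\pm\frac12$, and the conclusion holds.

Otherwise the long roots form an irreducible simply laced system, with
fundamental weights $\lambda_j$ and highest root coefficients $m_j$. We may
assume that $u$ lies in its fundamental alcove, the simplex with vertices $0$
and $\lambda_j/m_j$ \cite[VI.2.2]{Bou}. The tables in \cite{Bou} give the
following values of $2N(\lambda_j/m_j)$ (compare \cite{FlKN}):
\begin{align*}
A_2,\ A_4&:\quad \tfrac{j(\ell+1-j)}{\ell+1}\quad(1\le j\le\ell),\\
D_4,\ D_8&:\quad 1,\quad\tfrac j4\ \ (2\le j\le\ell-2),\quad
   \tfrac\ell4,\quad\tfrac\ell4,\\
E_8&:\quad 1,\ \tfrac89,\ \tfrac78,\ \tfrac56,\ \tfrac45,\ \tfrac34,\
   \tfrac23,\ \tfrac12.
\end{align*}
Thus $N<1$ at every vertex except the two spinor weights of $D_8$, where $N=1$.
Since $N$ is strictly convex, $u$ is one of these two weights, and the
conclusion holds again.
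\end{proof}

\subsection{Lorentzian lattices}

We abbreviate a Hermitian matrix over $\K$ as
\[
X=[m,z,n]=\mat{m}{z}{\bar z}{n},\qquad \det X=mn-N(z).
\]
The quadratic form $(X,X)=-2\det X$ is Lorentzian, with
$(X,X')=(z,z')-mn'-m'n$. The \emph{forward cone} consists of the non-zero null
vectors with $m,n\ge0$. It contains
\[
e=[1,0,0]\qquad\text{and}\qquad f=[0,0,1].
\]
An isometry either preserves the forward cone or maps it to its negative.
Linear isometries of $\K$ act on Hermitian matrices through the entry $z$.

Let $a_1,\dots,a_\ell$ be simple roots of $\Delta$ and $\theta$ the highest
root. As in \cite{FKN}, the simple roots of $\g^{++}$ are
\[
\alpha_{-1}=[1,0,-1],\qquad\alpha_0=[-1,-\theta,0],\qquad\alpha_i=[0,a_i,0].
\]
We shall work with the lattice
\[
\Lambda=\{[m,z,n]\mid m,n\in\Z,\ z\in M\}.
\]
It is the root lattice of $\g^{++}$ if $\g$ is simply laced, and a proper
sublattice otherwise.

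\section{Weyl groups}\label{weylsec}

\subsection{The even Weyl group}

The Weyl group $W=W(\g^{++})$ is generated by the reflections $w_I$ in the
$\alpha_I$. Its even part $W^+$, the subgroup of determinant $1$, is generated
by the products $w_{-1}w_I$. The reflection $w_{-1}$ exchanges $m$ and $n$. The
reflection in a root $a\in\Delta$ of direction $\ve$ is
$r_a(z)=z-(z,\ve)\ve=-\ve\bar z\ve$. Put $s_a=w_{-1}r_a$, and define
translations $t_b$ for $b\in\K$:
\begin{equation}\label{st}
s_a[m,z,n]=[n,-\ve\bar z\ve,m],\qquad
t_b[m,z,n]=[m+(z,b)+nN(b),\,z+nb,\,n].
\end{equation}

\begin{lemma}\label{gens}
The group $W^+$ is generated by $t_\theta$ and the $s_a$, $a\in\Delta$. It
contains $t_b$ for all $b\in M$, and it preserves $\Lambda$ and the forward
cone.
\end{lemma}

\begin{proof}
From $(X,\alpha_0)=n-(z,\theta)$ one gets $w_0r_\theta=t_\theta$. Hence
$w_{-1}w_0=s_\theta t_\theta^{-1}$ and $w_{-1}w_i=s_{a_i}$, which proves the
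first claim. The second follows from $t_bt_c=t_{b+c}$ and
$r_at_br_a=t_{r_a(b)}$, because $W(\g)$ is transitive on the long roots. The
last is visible in (\ref{st}).
\end{proof}

In particular $W^+$ depends only on $\Delta$, and we may take any long root as
$\theta$. Now let
\begin{equation}\label{mats}
J=\mat0{-1}10,\qquad U_\ve=\mat\ve00{\bar\ve},\qquad
S_\ve=U_\ve J=\mat0{-\ve}{\bar\ve}0,\qquad T_b=\mat1b01.
\end{equation}
Multiplying out gives
\begin{equation}\label{conj}
s_a(X)=S_\ve XS_\ve^\dagger,\qquad t_b(X)=T_bXT_b^\dagger.
\end{equation}
This is valid over $\OO$ as well, since each product involves only two
octonions, and these generate an associative subalgebra.

\subsection{Symmetries of the lattice}

\begin{thm}\label{reduce}
Every isometry $g$ of $\Lambda$ that preserves the forward cone is a product
$g=wh$ with $w\in W^+$ and $h\in\Aut(M)$.
\end{thm}

\begin{proof}
Multiply $g$ on the left by an element of $W^+$ so that the integer $n\ge0$ in
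the null vector $X=g(e)=[m,z,n]$ is as small as possible. Note that
$(X,\Lambda)=(e,\Lambda)=\Z$.

Suppose that $n>0$ and put $u=z/n$, so that $X=n\,[N(u),u,1]$. For $b\in M$ the
last entry of $s_\theta t_{-b}(X)$ is $nN(u-b)$. By minimality,
\begin{equation}\label{far}
N(u-b)\ge1\qquad\text{for all }b\in M.
\end{equation}
Lemma~\ref{cover} now gives $(X,\Lambda)\subset n\Z$, so $n=1$. But then
$u=z\in M$, contradicting (\ref{far}).

Thus $n=0$. Then $z=0$ because $X$ is null, and $m=1$ because $m\geq0$ and
$(X,\Lambda)=\Z$. So $g(e)=e$. The null vector $g(f)\in\Lambda$ has product
$-1$ with $e$, so it equals $[N(b),b,1]=t_b(f)$ for some $b\in M$. Hence
$h=t_{-b}\,g$ fixes $e$ and $f$ and preserves their orthogonal complement $M$
in $\Lambda$.
\end{proof}

\subsection{A counting criterion}

In this subsection $\K$ is associative. The groups $SL_2(\R)$ and $SL_2(\CC)$
are the usual ones, and $SL_2(\HH)$ is defined by $\det(SS^\dagger)=1$. For an
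invertible matrix $S$, the map $X\mapsto SXS^\dagger$ multiplies $\det X$ by a
constant, since this is true of $J$, the $T_b$ and the diagonal matrices, which
generate $GL_2(\K)$. Taking $X=\id$ shows that the constant is
$\det(SS^\dagger)$. So $SL_2(\K)$ acts by isometries.

For a subring $R$ closed under conjugation, let $SL_2(R)$ consist of the
matrices in $SL_2(\K)$ with entries in $R$. It is a group: if
$SS^\dagger=[m,z,n]$, then $S^{-1}=S^\dagger[n,-z,m]$.

For $S=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in SL_2(\K)$
we have
\[
SeS^\dagger=[N(a),a\bar c,N(c)],\qquad SfS^\dagger=[N(b),b\bar d,N(d)].
\]
So $S$ preserves the forward cone, and it fixes $e$ and $f$ exactly when
$S=\diag(a,d)$ with $N(a)=N(d)=1$. We call such a matrix \emph{unit diagonal}.
It acts by the rotation $z\mapsto az\bar d$, which is trivial only if $a=d$ is
central. The kernel of the action of $SL_2(\K)$ is therefore $\{\pm\id\}$.

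\begin{cor}\label{count}
Suppose that $1$ is a long root, and let $\Gamma$ be a subgroup of $SL_2(\K)$
such that
\begin{itemize}
\item[\rm(a)] $\Gamma$ contains $SL_2(\Z)$ and $U_\ve$ for every root direction
$\ve$;
\item[\rm(b)] $S\Lambda S^\dagger\subset\Lambda$ for all $S\in\Gamma$;
\item[\rm(c)] $\Gamma$ contains exactly $|W(\g)|$ unit diagonal matrices.
\end{itemize}
Then the action $X\mapsto SXS^\dagger$ identifies $\Gamma/\{\pm\id\}$ with
$W^+(\g^{++})$.
\end{cor}

\begin{proof}
Take $\theta=1$. By (a), (\ref{conj}) and Lemma~\ref{gens}, the image of
$\Gamma$ contains $W^+$. By (b) and Theorem~\ref{reduce}, each element of the
image is $wh$, where $w\in W^+$ and $h$ is an element of the image fixing $e$
and $f$. By (c) there are only $\frac12|W(\g)|$ such $h$. The even part of
$W(\g)$ already supplies that many, so $h\in W^+$.
\end{proof}

If $M$ is one of the rings $\Z,\rE,\rG,\rL,\rH$, then $\Lambda$ is the set of
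all Hermitian matrices over $M$, and (b) is automatic for matrices with entries
in $M$.

\section{Commutative cases}\label{comsec}

Let $\rE=\Z[e^{2\pi i/3}]$ and $\rG=\Z[i]$.

\subsection{Types $A_1$ and $A_2$}

\begin{prop}
$W^+(A_1^{++})\cong PSL_2(\Z)$ and $W^+(A_2^{++})\cong PSL_2(\rE)$.
\end{prop}

\begin{proof}
Take for $\Delta$ the units of $R=\Z$ or $\rE$, so that $M=R$. The group
$\Gamma=SL_2(R)$ satisfies (a) and (b). It has $2=|W(A_1)|$ or $6=|W(A_2)|$
diagonal matrices, and Corollary~\ref{count} applies.
\end{proof}

\subsection{Types $C_2$ and $G_2$}

\begin{prop}\label{c2g2}
$W^+(C_2^{++})\cong PSL_2(\rG)\rtimes2$ and
$W^+(G_2^{++})\cong PSL_2(\rE)\rtimes2$.
\end{prop}

\begin{proof}
Take as long roots the $k=4$ or $6$ units of $R=\rG$ or $\rE$. Then $M=R$, the
root directions are the powers of $\zeta=e^{\pi i/k}$, and $|W(\g)|=2k$.
Conjugation by $U_\zeta$ multiplies the off-diagonal entries of a matrix by the
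units $\zeta^{\pm2}$, and $U_\zeta^2\in SL_2(R)$. Hence
$\Gamma=SL_2(R)\cup U_\zeta SL_2(R)$ is a group satisfying (a), (b) and (c). The
matrix $S_\zeta$ lies in the second coset and has square $-\id$, so the
extension splits modulo $\pm\id$.
\end{proof}

Reversing the arrows of a Dynkin diagram does not change the Weyl group, so
Proposition~\ref{c2g2} also covers the two twisted examples in the appendix of
\cite{FKN}.

\section{Quaternions $\K=\HH$}\label{quatsec}

\subsection{Lipschitz and Hurwitz integers}

Put
\[
\omega=\tfrac12(-1+i+j+k),\qquad\iota=\tfrac1{\sqrt2}(j-k),
\qquad\text{so that}\quad\omega^3=1,\quad\iota^2=-1.
\]
The ring $\rL=\Z+\Z i+\Z j+\Z k$ has the unit group
$\Un_\rL=\{\pm1,\pm i,\pm j,\pm k\}$, and $\rH=\rL+\Z\omega$ has the unit group
$\Un_\rH=\Un_\rL\langle\omega\rangle$ of order $24$. Conjugation by $\omega$
permutes $i,j,k$ cyclically. Conjugation by $\iota$ sends $(i,j,k)$ to
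$(-i,-k,-j)$, and $\omega$ to $\bar\omega$. So both preserve $\rL$ and $\rH$,
and $\langle\omega,\iota\rangle/\{\pm1\}\cong\Sym_3$. The group
$\langle\omega,\iota\rangle$ meets $\rL$ only in $\pm1$.

The ideal $\rC=(j-k)\rH$ is two-sided and has index $N(j-k)^2=4$. The
differences of $0,1,\omega,\bar\omega$ have odd norm, so these elements
represent its cosets and $\rH/\rC\cong\F_4$. Since $j-k=\omega i-i\omega$, it
is the ideal generated by the commutators, as in \cite{FKN}. The group
$\Un_\rL$, of order $8$, maps trivially to $\F_4^\times$, so $\rL$ maps onto
$\F_2$. The kernel of the determinant modulo $\rC$,
\[
SL_2^{(0)}(\rH)=\Big\{\mat abcd\in SL_2(\rH)\ \Big|\ ad-bc\equiv1\pmod{\rC}\Big\},
\]
therefore contains $SL_2(\rL)$. The three groups
\begin{equation}\label{three}
SL_2(\rL)\subset SL_2^{(0)}(\rH)\subset SL_2(\rH)
\end{equation}
have $8\cdot8$, $24\cdot8$ and $24\cdot24$ unit diagonal matrices. We regard
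$\omega$ and $\iota$ as scalar matrices. They normalize all three groups and
preserve the Hermitian matrices over $\rL$ and over $\rH$.

\subsection{Even Weyl groups of $D_4^{++}$, $B_4^{++}$, $F_4^{++}$ and $C_4^{++}$}

\begin{prop}\label{hurwitz}
There are isomorphisms
\begin{align*}
W^+(D_4^{++})&\cong PSL_2^{(0)}(\rH),&
W^+(B_4^{++})&\cong PSL_2^{(0)}(\rH)\rtimes2,\\
W^+(F_4^{++})&\cong PSL_2(\rH)\rtimes2,&
W^+(C_4^{++})&\cong PSL_2(\rL)\rtimes\Sym_3.
\end{align*}
\end{prop}

\begin{proof}
We apply Corollary~\ref{count} to the following data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
\g&\text{long roots}&\text{short roots}&M&\Gamma&|W(\g)|\\
\hline
D_4&\Un_\rH&\text{none}&\rH&SL_2^{(0)}(\rH)&192=24\cdot8\\
B_4&\Un_\rH&\Un_\rL\,\iota/\sqrt2&\rH&SL_2^{(0)}(\rH)\langle\iota\rangle&384=2\cdot24\cdot8\\
F_4&\Un_\rH&\Un_\rH\,\iota/\sqrt2&\rH&SL_2(\rH)\langle\iota\rangle&1152=2\cdot24\cdot24\\
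C_4&\Un_\rL&\Un_\rH\,\iota/\sqrt2&\rL&SL_2(\rL)\langle\omega,\iota\rangle&384=6\cdot8\cdot8\\
\hline
\end{array}
\]
These are the standard root systems. Indeed, $\Un_\rH\,\iota/\sqrt2$ consists
of the $24$ vectors $\frac12(\pm x\pm y)$ with distinct $x,y\in\{1,i,j,k\}$,
which gives $C_4$. For the other three, let $v_1,\dots,v_4$ be the orthogonal
basis $\frac12(1\pm i),\frac12(j\pm k)$. Then $\Un_\rH=\{\pm v_r\pm v_s\mid r\neq s\}$ and
$\Un_\rL\,\iota/\sqrt2=\{\pm v_r\}$, and the remaining short roots of $F_4$ are
$\frac12(\pm v_1\pm v_2\pm v_3\pm v_4)$.

Condition (b) follows from the remarks after Corollary~\ref{count} and after
(\ref{three}). Each $\Gamma$ is a union of $1$, $2$, $2$ or $6$ cosets of a
group in (\ref{three}), represented by scalar matrices, so the last column
verifies (c). Condition (a) is clear for long roots. A short root has direction
$\ve=q\eta$, where $q\in\Un_\rL$ and $\eta=\omega^r\iota$, with $r=0$ for
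$B_4$. Here $\eta^2=-1$, so $\bar\eta=-\eta$ and
\[
U_\ve=\diag(q,1)\cdot\eta\cdot\diag(1,-\bar q)\in\Gamma .
\]
Finally, modulo $\pm\id$ the extensions are split by $\langle\iota\rangle$ and
$\langle\omega,\iota\rangle$.
\end{proof}

The scalar matrix $\omega$ has determinant $\omega^2\ne1$ in $\F_4$, so
$SL_2(\rH)=SL_2^{(0)}(\rH)\rtimes\langle\omega\rangle$. This gives the second
form $W^+(F_4^{++})\cong PSL_2^{(0)}(\rH)\rtimes\Sym_3$ stated in \cite{FKN}.

\subsection{Even Weyl group $W^+(A_4^{++})$}

Let $\tau,\sigma=\frac12(1\pm\sqrt5)$. The Hurwitz units and the even
coordinate permutations of $\frac12(0,\pm1,\pm\sigma,\pm\tau)$ form a group of
order $120$. Its $\Z$-span is the icosian ring $\rI$. The norms of icosians lie
in $\Z[\tau]$, and these $120$ elements are the only ones of norm $1$; see
\cite{CSl,BHM}.

Let $a\mapsto a'$ replace $\sqrt5$ by $-\sqrt5$ in each coordinate, and put
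$a^*=\iota a'\iota^{-1}$, as in \cite{FKN}. Up to signs, each of the two steps
transposes two coordinates of the elements just listed. So $*$ is a ring
automorphism of $\rI$, and it commutes with conjugation. The elements
\[
1,\qquad\tfrac12(-1+i-j-k),\qquad-i,\qquad\tfrac12(i+\sigma j+\tau k)
\]
are simple roots of type $A_4$ and satisfy $z^*=\bar z$. In fact
\begin{equation}\label{fixed}
M=\{z\in\rI\mid z^*=\bar z\},
\end{equation}
as was observed in \cite{BHM}. To see this, note that in coordinates the
condition reads $z_0,z_1\in\Q$, $z_3=z_2'$. So the right side is a lattice of
rank $4$, on which $N(z)=N(z)'$ is an integer. Since $M$ has the squarefree Gram
determinant $5$, it lies in no larger integral lattice of rank $4$.

Apply $*$ and the bar to matrices entry by entry. By (\ref{fixed}) and
$M\cap\R=\Z$, the lattice $\Lambda$ consists of the Hermitian matrices over
$\rI$ with $X^*=\bar X$. Define the group
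\begin{equation}\label{ico}
SL_2^{(0)}(\rI)=\{S\in SL_2(\rI)\mid S^*JS^\dagger=J\}.
\end{equation}

\begin{prop}
$W^+(A_4^{++})\cong PSL_2^{(0)}(\rI)$. The stabilizer of $\Lambda$ in
$PSL_2(\rI)$ is $PSL_2^{(0)}(\rI)\rtimes\langle\diag(1,-1)\rangle$.
\end{prop}

The second statement shows that (\ref{ico}) agrees with the definition in
\cite{FKN}, which takes this stabilizer and removes the factor generated by
$\diag(1,-1)$.

\begin{proof}
Let $\Gamma=SL_2^{(0)}(\rI)$. It contains $SL_2(\Z)$, and its unit diagonal
matrices are the $120=|W(A_4)|$ matrices $\diag(a,a^*)$ with $N(a)=1$. By
(\ref{fixed}) these include the $U_\ve$. This proves (a) and (c).

For (b), note that $\bar XJX=(\det X)J$ for every Hermitian $X$. Inverting the
equation in (\ref{ico}) and taking adjoints gives $S^{*\dagger}JS=J$ for
$S\in\Gamma$. If $X\in\Lambda$ and $Y=SXS^\dagger$, then
\[
Y^*JY=S^*\bar X\,(S^{*\dagger}JS)\,XS^\dagger=(\det X)\,S^*JS^\dagger
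=(\det Y)J=\bar YJY .
\]
So $Y\in\Lambda$ whenever $\det X\ne0$. This applies to the simple roots, which
span $\Lambda$. Corollary~\ref{count} now gives the first statement.

By Theorem~\ref{reduce}, any matrix in $SL_2(\rI)$ stabilizing $\Lambda$ is an
element of $\Gamma$ times a unit diagonal matrix, which acts as a rotation of
$M$. As $\Aut(M)=\{\pm1\}\times W(A_4)$, this rotation is, up to sign, an even
element of $W(A_4)$. The rotation $-1$ is induced by $\diag(1,-1)\notin\Gamma$.
\end{proof}

\section{Octonions $\K=\OO$}\label{octsec}

\subsection{Even Weyl group $W^+(E_8^{++})$}

The $240$ units of the octavians $\rO$ form a root system of type $E_8$ with
$M=\rO$ \cite{CSm}. Write $\Lambda_E$ for the corresponding lattice $\Lambda$,
which is unimodular and consists of all Hermitian matrices over $\rO$. In
\cite{FKN}, $PSL_2(\rO)$ is defined as the group generated under composition by
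the maps $X\mapsto SXS^\dagger$, where $S$ is one of
$S_{a_1},\dots,S_{a_8}$ or $-S_\theta T_{-\theta}$.

\begin{prop}
$W^+(E_8^{++})=PSL_2(\rO)$. This is the group of all isometries of $\Lambda_E$
that have determinant $1$ and preserve the forward cone.
\end{prop}

\begin{proof}
The entries of $S_\theta T_{-\theta}$ involve only the octonion $\theta$. So by
(\ref{conj}) the nine maps are $s_{a_i}=w_{-1}w_i$ and
$s_\theta t_\theta^{-1}=w_{-1}w_0$, which generate $W^+$. The second statement
follows from Theorem~\ref{reduce} and $\Aut(M)=W(E_8)$.
\end{proof}

The second statement is classical; see \cite{Con} and \cite[\S5.10]{Kac}.

\subsection{Even Weyl groups $W^+(D_8^{++})$ and $W^+(B_8^{++})$}

Fix a subsystem $D_8\subset E_8$, with lattices $M_D$ and $\Lambda_D$. In
suitable coordinates, orthonormal for $(\,,\,)$, the lattice $M_D$ consists of
the integer vectors with even sum, and
$\rO=M_D+\Z(\frac12,\dots,\frac12)$. Adding the coordinate vectors and their
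negatives as short roots gives $B_8$. We have
\begin{equation}\label{autd8}
\Aut(M_D)=W(B_8)=W(D_8)\rtimes\langle r\rangle,
\end{equation}
where $r$ changes the sign of one coordinate and does not preserve $\rO$.

Let $v=(2,0,\dots,0)$ and $V=[0,v,0]$, and define
\[
PSL_2^{(0)}(\rO)=\{g\in PSL_2(\rO)\mid g(V)\equiv V\pmod{2\Lambda_E}\}.
\]
Since $\Lambda_D=\{X\in\Lambda_E\mid(X,V)\in2\Z\}$ and $\Lambda_E$ is
unimodular, this is the stabilizer of $\Lambda_D$ in $PSL_2(\rO)$. In
\cite{FKN} the symbol is simply a name for the subgroup $W^+(D_8^{++})$.

\begin{prop}
$W^+(D_8^{++})=PSL_2^{(0)}(\rO)$ and
$W^+(B_8^{++})=PSL_2^{(0)}(\rO)\rtimes2$. The index of $PSL_2^{(0)}(\rO)$ in
$PSL_2(\rO)$ is $527$.
\end{prop}

\begin{proof}
By Lemma~\ref{gens}, the groups $PSL_2^{(0)}(\rO)$ and $W^+(B_8^{++})$ contain
$W^+(D_8^{++})$ and preserve $\Lambda_D$. Theorem~\ref{reduce} for $D_8$ writes
an element of either group as $wh$, with $w\in W^+(D_8^{++})$ and
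$h\in\Aut(M_D)$ of determinant $1$. For the first group $h$ preserves $\rO$, so
$h\in W(D_8)$ by (\ref{autd8}). This proves the first equality. For the second
group, (\ref{autd8}) shows that $W^+(D_8^{++})$ has index at most two. The
involution $w_{-1}r\in W^+(B_8^{++})$ does not preserve $\Lambda_E$, so the
index is two and the extension splits.

It remains to find the orbit of $V$ in $\Lambda_E/2\Lambda_E$. We claim that
$PSL_2(\rO)$ is transitive on the non-zero classes $[m,z,n]$ with $mn-N(z)$
even, among which is the class of $V$. If $n$ is odd, then $t_z$ carries such a
class to that of $f$. If $m$ is odd, apply $s_\theta$ first. If $m$ and $n$ are
even, then $z\notin2\rO$, so $(z,b)$ is odd for some $b\in\rO$, and $t_b$ makes
$m$ odd. This proves the claim.

Of the $256$ classes in $\rO/2\rO$, those of odd norm are the $120$ classes of
roots \cite{CSl}, so $136$ have even norm. The orbit therefore has $256$
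elements with $n$ odd and $2\cdot136-1=271$ with $n$ even, and $527$ in all.
\end{proof}

This completes the proof of table~\ref{main}.

\appendix
\section{The original statement for $C_4^{++}$}\label{c4app}

The entry for $C_4$ in \cite{FKN} is
$\widetilde{PSL}{}_2^{(0)}(\rH)\rtimes2$. The first factor is defined there as
the conjugate of $PSL_2^{(0)}(\rH)$ by $\diag(\theta,1)$, with
$\theta=-(j+k)/\sqrt2$. It is also asserted to equal
\[
G=\langle p_0,\,p_1,\,p_2,\,p_3,\,p_4p_3p_4\rangle,\qquad p_I=w_{-1}w_I,
\]
where node $4$ is the long simple root of $C_4$ and node $3$ is its only
neighbour. The two descriptions are incompatible. The entry is false with the
first and true with the second.

\begin{prop}
$W(C_4^{++})$ has no subgroup isomorphic to $PSL_2^{(0)}(\rH)$. On the other
hand, $W^+(C_4^{++})=G\rtimes\langle p_4\rangle$.
\end{prop}

\begin{proof}
The diagram $D_4^{++}$ contains $A_4$, so $PSL_2^{(0)}(\rH)$ has an element of
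order five by Proposition~\ref{hurwitz}. By a theorem of Tits, a finite subgroup
of a Coxeter group is conjugate into a finite standard parabolic subgroup
\cite[Prop.~2.87]{AB}. The Coxeter diagram of $C_4^{++}$ is a path with labels
$3,4,3,3,4$. Its connected subdiagrams of finite type are
$A_1,A_2,A_3,B_2,B_3,B_4,F_4$, and their groups all have order prime to five.

The involution $p_4$ inverts $p_0$, commutes with $p_1$ and $p_2$, and exchanges
the last two generators of $G$. So it normalizes $G$, and together they generate
$W^+$. The Coxeter relations preserve the parity of the number of letters $w_4$
in a word, which shows that $p_4\notin G$.
\end{proof}

The step that fails in \cite{FKN} is the congruence
$\theta a\bar\theta\equiv a\pmod{\rC}$. Since $\theta=-i\iota$, conjugation by
$\theta$ exchanges the classes of $\omega$ and $\bar\omega$.

\end{document}
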